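\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}

\title{On symplectic automorphisms of fourfolds of $K3^{[2]}$ type and the Conway group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of Mongardi's theorem that a finite group acting faithfully and symplectically on a hyperk\"ahler fourfold of $K3^{[2]}$ type embeds in $Co_1$. We let the group act on a definite even unimodular lattice of rank $24$, and then we pass to invariant neighbours with fewer and fewer roots. The proof needs neither Niemeier's classification, nor the covering radius of the Leech lattice, nor the reflection group of $\mathrm{II}_{25,1}$, nor discriminant forms.
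\end{abstract}

\section{Introduction}

A hyperk\"ahler fourfold $X$ is of $K3^{[2]}$ type if it is a deformation of the Hilbert square of a $K3$ surface; we do not assume that it is projective. Its symplectic automorphisms are those which preserve the holomorphic symplectic form $\sigma_X$. The Beauville--Bogomolov form makes $H^2(X,\Z)$ a lattice, and we reverse its sign so as to work with
\[
L=U^3\oplus E_8^2\oplus(2),
\]
of signature $(20,3)$. Here $U$ is the hyperbolic plane and $E_8$ is positive definite.

A \emph{root} is a lattice vector of square $2$, and a \emph{Niemeier lattice} is a positive definite even unimodular lattice of rank $24$. Up to isometry, the only Niemeier lattice without roots is the Leech lattice $\Lambda$ \cite{con69}. By definition $Co_1=O(\Lambda)/\{\pm1\}$. Our aim is to prove the main theorem of \cite{mon}:

\begin{thm}\label{thm:main}
Every finite group $G$ of symplectic automorphisms of a fourfold of $K3^{[2]}$ type embeds in $Co_1$. More precisely, $G$ acts faithfully on $\Lambda$ with an invariant lattice of rank at least $4$.
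\end{thm}

The model for this statement is Mukai's theorem on $K3$ surfaces and $M_{23}$ \cite{muk}, and the idea of moving the action to a Niemeier lattice is due to Kondo \cite{kon}. Mongardi's argument combines Nikulin's existence theorems \cite{nik} with Niemeier's list and the ``holy'' constructions of $\Lambda$ \cite[Chapter 24]{cs}. The argument in current use, which also gives the bound on the rank, is that of Gaberdiel, Hohenegger and Volpato \cite[Appendix B.2]{ghv}; see also \cite{huy2}, \cite{hm}, and the refinement to primitive embeddings in \cite{zhe}. It applies Nikulin's theorems to reach $\mathrm{II}_{25,1}$, and then leaves the removal of the roots to Conway's description of the reflection group of that lattice \cite[Chapter 27]{cs}. This description rests in turn on the theorem that $\Lambda$ has covering radius $\sqrt2$ (\cite[Chapter 23]{cs}, \cite{bor}).

We replace those structure theorems by the following statement, which has a short proof by induction on the number of roots.

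\begin{prop}\label{prop:descent}
Let $N$ be a Niemeier lattice and let $G\subset O(N)$. Suppose that some $y\in N\otimes\R$ satisfies
\begin{equation}\label{eq:reg}
gy-y\in N\ \text{ for all } g\in G,\qquad (y,\alpha)\notin\Z\ \text{ for all roots }\alpha\in N.
\end{equation}
Then $N\otimes\Q$ contains a $G$-stable lattice isometric to $\Lambda$.
\end{prop}

The closest earlier work is Borcherds' proof of the \emph{existence} of $\Lambda$ \cite{bor}, in which the Weyl vector of a Niemeier lattice is used to produce another one with fewer roots. We use his construction, in the language of neighbours as in Chenevier and Lannes \cite{cl}. What we add is that condition \eqref{eq:reg} makes the neighbour $G$-stable and is inherited by it. So this early step of the theory already suffices, and we never have to identify the lattices met along the way.

Besides the uniqueness of $\Lambda$ (proved in \cite{con69} without the classification or the covering radius), the lattice theory we quote consists of Meyer's theorem, Venkov's identity \eqref{eq:venkov} and the first properties of simple roots. The two geometric results we quote are stated in Subsection \ref{ssec:geom}.

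In Subsection \ref{ssec:couples} we construct $N$ and $y$ from a group of isometries of $L$. Subsection \ref{ssec:holy} contains the proof of Proposition \ref{prop:descent}, and Subsection \ref{ssec:geom} that of Theorem \ref{thm:main}.

\section{Lattice theory}

All lattices are even and nondegenerate. We write $x^2=(x,x)$ and $q(x)=x^2/2$, and $K^\vee$ is the dual of a lattice $K$. If a finite group $G$ acts on $K$ by isometries, $K^G$ denotes the invariant lattice and $S_G(K)$ its orthogonal complement. Both are primitive, and averaging over $G$ shows that both are nondegenerate.

Meyer's theorem says that an indefinite lattice of rank at least $5$ contains a nonzero isotropic vector \cite[Chapter IV, \S3.2]{ser}. We need one consequence of it. It is a special case of \cite[Corollary 1.13.5]{nik}, and we prove it directly.

\begin{lem}\label{lem:split}
Let $K$ be an indefinite lattice of rank at least $5$ whose Gram matrix has rank at least $3$ modulo every prime. Then $U$ is an orthogonal summand of $K$.
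\end{lem}

\begin{proof}
Call a vector $e$ of $K$, or of $K_p=K\otimes\Z_p$, \emph{good} if $q(e)=0$ and $(e,f)=1$ for some $f$ in the same lattice. In that case $e$ and $f-q(f)e$ span a hyperbolic plane, which splits off. So we look for a good vector in $K$. Fix an isotropic vector $z\neq0$ of $K$.

Let $p$ divide $\det K$. A complement of the radical of the bilinear form on $K/pK$ has dimension at least $3$, so $q$ has a nontrivial zero on it. This zero is nonsingular, and Hensel's lemma lifts it to a good vector $e\in K_p$. Write $K_p=\langle e,f\rangle\oplus K'$ with $q(f)=0$ and $(e,f)=1$. The vectors $f$ and $e+k-q(k)f$, for $k\in K'$, are good and generate $K_p$. Hence one of them, say $e_p$, is not orthogonal to $z$.

The map
\[
\phi(x)=x-\frac{q(x)}{(x,z)}\,z
\]
is defined for $(x,z)\ne0$, and its values are nonzero and isotropic. It fixes $e_p$ and is $p$-adically continuous there. By the Chinese remainder theorem there is thus an $x\in K$ with $(x,z)\neq0$ and $\phi(x)\in e_p+pK_p$ for all $p\mid\det K$.

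Let $v$ generate $K\cap\Q\phi(x)$. If $p\mid\det K$, then $v$ is a $p$-adic unit multiple of $\phi(x)$, so $(v,K)\not\subset p\Z$. The same holds if $p\nmid\det K$, because $v$ is primitive. Therefore $v$ is good.
\end{proof}

\subsection{Niemeier lattices and regular couples}\label{ssec:couples}

\begin{defn}
A Niemeier lattice $N$ and a group $G\subset O(N)$ form a \emph{regular couple} if some $y\in N\otimes\R$ satisfies \eqref{eq:reg}.
\end{defn}

In the next lemma, the use of a general invariant vector in signature $(25,1)$ is borrowed from \cite{ghv}.

\begin{lem}\label{lem:couple}
Let $G\subset O(L)$ be a finite group such that $S_G(L)$ is positive definite and has no roots. Then $G$ acts faithfully on a Niemeier lattice $N$ in such a way that $(N,G)$ is a regular couple and $\operatorname{rank}N^G\geq4$.
\end{lem}

\begin{proof}
Identify the generator of the summand $(2)$ of $L$ with a root of a third copy of $E_8$. Its orthogonal complement there is $E_7$, of determinant $2$. Thus
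\[
L\oplus E_7\ \subset\ M=U^3\oplus E_8^3\ \subset\ L^\vee\oplus E_7^\vee,
\]
and $L$ is the orthogonal complement of $E_7$ in $M$. Let $G$ act trivially on $E_7$. As $L^\vee/L$ has order $2$, we have $(g-1)L^\vee\subset L$ for all $g\in G$. Hence $G$ preserves $M$, and $S_G(M)=S_G(L)$.

The lattice $M^G$ contains $E_7$. So it has signature $(n,3)$ with $n\geq7$, and its Gram matrix has rank at least $6$ modulo every prime. Splitting off $U$ lowers these ranks by $2$, so Lemma \ref{lem:split} can be applied twice. We get
\[
M=U^2\oplus\Pi\quad\text{with}\quad U^2\subset M^G.
\]
Here $\Pi$ is unimodular of signature $(25,1)$, the lattice $\Pi^G$ has signature $(n-2,1)$, and $S_G(\Pi)=S_G(L)$.

By Meyer's theorem $\Pi^G$ contains a primitive isotropic vector $z$. Taking $z^\perp$ in $\Pi$, the quotient $N=z^\perp/\Z z$ is a Niemeier lattice on which $G$ acts. Since $G$ is finite, the representation $\Pi\otimes\Q$ is the sum of $N\otimes\Q$ and two trivial ones. So $G$ acts faithfully on $N$, and $\operatorname{rank}N^G=n-3\geq4$.

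It remains to find $y$. Neither $z$ nor any root of $\Pi$ is orthogonal to all of $\Pi^G$. Avoiding countably many hyperplanes and rescaling, we obtain $x\in\Pi^G\otimes\R$ which is orthogonal to no root and has $(x,z)=1$. Then $(x,r)\notin\Z$ for every root $r\in z^\perp$, since otherwise $r-(x,r)z$ would be a root orthogonal to $x$. Choose $z'\in\Pi$ with $(z',z)=1$, and let $y$ be the image of $x-z'$ in $N\otimes\R$. Then $gy-y$ is the image of $z'-gz'\in z^\perp$, so it lies in $N$. Finally, a root $\alpha\in N$ lifts to a root $r\in z^\perp$, and $(y,\alpha)=(x,r)-(z',r)\notin\Z$.
\end{proof}

\subsection{The ``holy'' construction with a group action}\label{ssec:holy}

Let $N$ be a Niemeier lattice with set of roots $R$, and define $h=h(N)=|R|/24$. A vector of $N\otimes\R$ orthogonal to no root determines the set $R^+$ of roots which pair positively with it, and the Weyl vector $\rho=\frac12\sum_{\alpha\in R^+}\alpha$. Recall that every positive root is a sum of simple roots, and that $(\rho,\alpha)=1$ if $\alpha$ is simple.

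Venkov's identity \cite[Chapter 18]{cs} is
\begin{equation}\label{eq:venkov}
\sum_{\alpha\in R^+}(x,\alpha)\,\alpha=hx\qquad\text{for all }x\in N\otimes\R.
\end{equation}
Indeed, the theta series of $N$ weighted by the harmonic polynomial $v\mapsto(v,x)^2-v^2x^2/24$ is a cusp form of weight $14$ for $\mathrm{SL}_2(\Z)$, hence zero. Its first coefficient gives $\sum_{\alpha\in R^+}(x,\alpha)^2=hx^2$, and \eqref{eq:venkov} follows by polarization.

The facts in the next lemma are known (see \cite{bor} and \cite{cl}); the first is a case of the ``strange formula'' of Freudenthal and de Vries. We derive them from \eqref{eq:venkov}.

\begin{lem}\label{lem:weyl}
If $R\neq\emptyset$, then:
\begin{enumerate}
\item[(a)] $h$ is an integer and $\rho^2=2h(h+1)$;
\item[(b)] $\rho\in N$, and $0<(\rho,\alpha)<h$ for all $\alpha\in R^+$;
\item[(c)] if $v\in N$ is orthogonal to no root, then $v^2\geq2h(h+1)$.
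\end{enumerate}
\end{lem}

\begin{proof}
(a) Distinct positive roots have product $0$ or $\pm1$. If the product is $\pm1$, the roots in their plane form a system $A_2$, whose positive roots form a \emph{triple} $\{\beta,\gamma,\beta+\gamma\}$ with pairwise products $-1,1,1$. For $\alpha\in R^+$, \eqref{eq:venkov} gives $\sum_{\beta\in R^+}(\alpha,\beta)^2=2h$. So $2h-4$ positive roots have product $\pm1$ with $\alpha$, and $\alpha$ lies in exactly $h-2$ triples. Thus $h\in\Z$. There are $12h$ positive roots and hence $4h(h-2)$ triples, so
\[
(2\rho)^2=2\cdot12h+2\cdot4h(h-2)=8h(h+1).
\]

(b) For $\lambda\in N$, \eqref{eq:venkov} gives
\[
h\,q(\lambda)-(\rho,\lambda)=\sum_{\beta\in R^+}\frac{(\lambda,\beta)\bigl((\lambda,\beta)-1\bigr)}{2},
\]
and every term on the right is a nonnegative integer. Hence $\rho\in N^\vee=N$. For $\lambda=\alpha\in R^+$ the term $\beta=\alpha$ equals $1$, so $(\rho,\alpha)<h$. Also $(\rho,\alpha)>0$, because $\alpha$ is a sum of simple roots.

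(c) Let $R^+$ be determined by $v$. Then $(v,\alpha)\geq1=(\rho,\alpha)$ for every simple root $\alpha$. As $\rho$ is a nonnegative combination of simple roots, $(v,\rho)\geq\rho^2$. The Cauchy--Schwarz inequality gives $v^2\geq\rho^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:descent}]
We use induction on $h=h(N)$. If $h=0$ then $N\cong\Lambda$. If $h>0$, it is enough to find a $G$-stable Niemeier lattice $N'\subset N\otimes\Q$ such that $(N',G)$ is a regular couple and $h(N')<h$.

\medskip\noindent\emph{Step 1: $G$ fixes $\rho/h$ modulo $N$.}
Replace $y$ by a shortest vector of $y+N$, which does not affect \eqref{eq:reg}. For every root $\alpha$ we have $(y\pm\alpha)^2\geq y^2$ and $(y,\alpha)\notin\Z$, so $0<|(y,\alpha)|<1$. Let $R^+$ and $\rho$ be determined by $y$. Writing $\{t\}$ for the fractional part of $t$, we get from \eqref{eq:venkov}
\[
\rho-hy=\sum_{\alpha\in R^+}\Bigl(\frac12-(y,\alpha)\Bigr)\alpha=-\frac12\sum_{\alpha\in R}\{(y,\alpha)\}\,\alpha .
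\]
The last sum is fixed by $G$, because $\{(gy,\alpha)\}=\{(y,\alpha)\}$. Therefore $u=\rho/h$ satisfies
\begin{equation}\label{eq:u}
gu-u=gy-y\in N\qquad\text{for all }g\in G.
\end{equation}

\medskip\noindent\emph{Step 2: the neighbour.}
Choose a simple root $a$ and put
\[
N_0=\{\lambda\in N:(u,\lambda)\in\Z\},\qquad w=u-a,\qquad N'=N_0+\Z w.
\]
We have $(u,a)=1/h$. By Lemma \ref{lem:weyl}(b), the lattice $N_0$ has index $h$ in $N$ and has no roots. By Lemma \ref{lem:weyl}(a) we have $u^2=2+2/h$, so $w^2=4$. Since also $(w,N_0)\subset\Z$, the lattice $N'$ is even.

The vector $hw=\rho-ha$ lies in $N_0$, because $(u,hw)=2h+1$. On the other hand $(a,w)\equiv1/h \pmod\Z$. It follows that $N_0$ has index $h$ in $N'$, and that
\begin{equation}\label{eq:N0}
N_0=\{\lambda\in N':(a,\lambda)\in\Z\}.
\end{equation}
In particular $N'$ has the same determinant as $N$, so it is a Niemeier lattice.

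\medskip\noindent\emph{Step 3: $(N',G)$ is a regular couple.}
Let $g\in G$. By \eqref{eq:u}, $g$ preserves $N_0$ and the vector $\mu=gu-u$ lies in $N$. Expanding $(u+\mu)^2=u^2$ gives $(u,\mu)=-q(\mu)\in\Z$, so $\mu\in N_0$. Likewise $(u,ga-a)=(g^{-1}u-u,a)\in\Z$, so $ga-a\in N_0$. Hence $gw-w\in N_0$, and $N'$ is $G$-stable.

Since $N_0$ has no roots, \eqref{eq:N0} shows that $(a,\beta)\notin\Z$ for every root $\beta$ of $N'$. Thus \eqref{eq:reg} holds for $N'$, with $a$ in the place of $y$.

\medskip\noindent\emph{Step 4: $N'$ has fewer roots.}
Let $h'=h(N')$; we may assume $h'>0$. The vector $ha$ lies in $N_0\subset N'$, and by Step 3 it is orthogonal to no root of $N'$. Lemma \ref{lem:weyl}(c), applied to $N'$, gives
\[
2h'(h'+1)\leq(ha)^2=2h^2 .
\]
Hence $h'<h$.
\end{proof}

\subsection{Finite groups of symplectic automorphisms}\label{ssec:geom}

Let $X$ be a fourfold of $K3^{[2]}$ type. We use two general results, stated here with the usual sign of the Beauville--Bogomolov form.
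\begin{enumerate}
\item[(A)] The action of $\mathrm{Aut}(X)$ on $H^2(X,\Z)$ is faithful. This is \cite[Proposition 10]{bea} for Hilbert schemes, and the kernel of the action is a deformation invariant by \cite[Theorem 2.1]{ht}.
\item[(B)] If $\delta\in H^2(X,\Z)$ has type $(1,1)$ and square $-2$, then $2\delta$ or $-2\delta$ is the class of an effective divisor \cite[Theorem 1.11 and the comment following it]{mar}. A K\"ahler class pairs positively with every nonzero effective divisor \cite[Section 1]{huy1}, so no K\"ahler class is orthogonal to $\delta$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By (A) we may regard $G$ as a subgroup of $O(L)$. Averaging gives a $G$-invariant K\"ahler class $\omega$. The invariant classes $\omega$, $\operatorname{Re}\sigma_X$ and $\operatorname{Im}\sigma_X$ span a negative definite $3$-space in $L\otimes\R$, and $S_G(L)$ is orthogonal to it. Hence $S_G(L)$ is positive definite. Its elements have type $(1,1)$ and are orthogonal to $\omega$, so by (B) none of them is a root.

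Lemma \ref{lem:couple} now gives a regular couple $(N,G)$ with $\operatorname{rank}N^G\geq4$, and Proposition \ref{prop:descent} gives a $G$-stable copy of $\Lambda$ in $N\otimes\Q$. As $\Lambda\otimes\Q=N\otimes\Q$, the action on $\Lambda$ is faithful and $\operatorname{rank}\Lambda^G\geq4$. In particular no element of $G$ acts as $-1$, so the map $G\to O(\Lambda)/\{\pm1\}=Co_1$ is injective.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bea}
A. Beauville, Some remarks on K\"ahler manifolds with $c_1=0$: Progr. Math. vol. 39, Birkh\"auser (1983) 1--26

\bibitem{bor}
R.E. Borcherds, The Leech lattice: Proc. R. Soc. Lond. A vol. 398 (1985) 365--376; see also Chapter 2 of arXiv:math/9911195

\bibitem{cl}
G. Chenevier and J. Lannes, Automorphic forms and even unimodular lattices: Springer (2019); French version arXiv:1409.7616

\bibitem{con69}
J.H. Conway, A characterisation of Leech's lattice: Invent. Math. vol. 7 (1969) 137--142

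\bibitem{cs}
J.H. Conway and N.J.A. Sloane, Sphere packings, lattices and groups: 3rd ed., Springer (1999)

\bibitem{ghv}
M.R. Gaberdiel, S. Hohenegger and R. Volpato, Symmetries of K3 sigma models: Commun. Number Theory Phys. vol. 6 (2012) 1--50

\bibitem{ht}
B. Hassett and Y. Tschinkel, Hodge theory and Lagrangian planes on generalized Kummer fourfolds: Mosc. Math. J. vol. 13 (2013) 33--56

\bibitem{hm}
G. H\"ohn and G. Mason, Finite groups of symplectic automorphisms of hyperk\"ahler manifolds of type $K3^{[2]}$: arXiv:1409.6055

\bibitem{huy1}
D. Huybrechts, Compact hyperk\"ahler manifolds: basic results: Invent. Math. vol. 135 (1999) 63--113

\bibitem{huy2}
D. Huybrechts, On derived categories of K3 surfaces, symplectic automorphisms and the Conway group: arXiv:1309.6528

\bibitem{kon}
S. Kondo, Niemeier lattices, Mathieu groups, and finite groups of symplectic automorphisms of $K3$ surfaces: Duke Math. J. vol. 92 (1998) 593--603

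\bibitem{mar}
E. Markman, Prime exceptional divisors on holomorphic symplectic varieties and monodromy reflections: Kyoto J. Math. vol. 53 (2013) 345--403; arXiv:0912.4981

\bibitem{mon}
G. Mongardi, On symplectic automorphisms of hyperk\"ahler fourfolds of $K3^{[2]}$ type: Michigan Math. J. vol. 62 (2013) 537--550

\bibitem{muk}
S. Mukai, Finite groups of automorphisms of $K3$ surfaces and the Mathieu group: Invent. Math. vol. 94 (1988) 183--221

\bibitem{nik}
V.V. Nikulin, Integral symmetric bilinear forms and some of their applications: Math. USSR Izv. vol. 14 (1980) 103--167

\bibitem{ser}
J.-P. Serre, A course in arithmetic: Graduate Texts in Math. vol. 7, Springer (1973)

\bibitem{zhe}
Z. Zheng, A lemma on Leech-like lattices: arXiv:2507.10414

\end{thebibliography}
\end{document}
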